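\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\V}{\operatorname{VaR}}
\newcommand{\CV}{\operatorname{CVaR}}
\allowdisplaybreaks

\begin{document}
\title{Age Tails Under Preemption:\\ Explicit Limits for One Source and for Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can a preemptive sender make the upper quantiles of the Age of Information (AoI) under an action-cost budget? So far the answer has been computed numerically, one confidence level at a time. We give an explicit formula. For every service-time distribution, budget, and confidence level $\alpha\ge1/2$, it is within absolute constant factors of the minimum Value at Risk (VaR) and Conditional Value at Risk (CVaR), and one timeout rule achieves this at all levels. Under heavy-tailed delays, the rule is optimal up to an additive term that is bounded in $\alpha$. We determine exactly when the AoI can be kept bounded with probability one, and we find the exact order of the worst-case loss of constant timeouts. We then show that age tails do not add across sources. Let any number of heterogeneous sources, with delay tails no lighter than exponential, share one server and one budget. A single scheduler gives every source, at every level, a VaR of at most $(1+\delta)\alpha$ over its target throughput, plus constant multiples of a blocking time and of the optimal VaR it would have alone. The constants do not depend on the number of sources, and none of the three terms can be removed.
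\end{abstract}

\begin{IEEEkeywords}
Age of information, preemption, restart, heavy-tailed delay, value at risk, multi-source scheduling.
\end{IEEEkeywords}

\begin{table*}[t]
\centering
\caption{Guarantees in the Closest Earlier Work}
\label{tab}
\small
\begin{tabular}{lllll}
\toprule
\textbf{Literature}&\textbf{Sources}&\textbf{Delay}&\textbf{Metric}&\textbf{Guarantee}\\
\midrule
Li \emph{et al.} \cite{li}&One&Finite mean&VaR, CVaR at one level&Optimum of a discretized model\\
Srivastava \emph{et al.} \cite{sri}&Many&Erasures&Largest AoI in the network&Optimal asymptotic exponent\\
Lin \emph{et al.} \cite{lin1,lin2}&Many&Light-tailed&Peak-AoI violation&Upper bounds for given schedulers\\
\midrule
\textbf{This work}&One&Arbitrary&VaR, CVaR at all levels&Formula with matching converse\\
&Many&Exponential or heavier&Each source's VaR at all levels&Formula with matching converse\\
\bottomrule
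\end{tabular}
\end{table*}

\section{Introduction}
\IEEEPARstart{A}{ge} of Information (AoI) measures how old a monitor's latest update is \cite{yates}. A control loop or a safety monitor needs this age to stay below a deadline for all but a small fraction of time, so its requirement concerns an upper quantile. Random delays make such a requirement hard to meet. A sender that must wait for every update, as in \cite{sun}, inherits the tail of the delay.

Preemption lets the sender cancel a slow update and start a fresh one. Li, \.{I}nce, and Uysal \cite{li} posed the problem of minimizing the Value at Risk (VaR) and the Conditional Value at Risk (CVaR) of the AoI over all sampling and preemption policies under an action-cost budget. They reduce it to average-cost optimality equations and solve a discretization, separately for each confidence level $\alpha$. Their experiments show that state-dependent timeouts lower the CVaR. A numerical solution does not reveal how the optimum depends on the delay, the budget, and $\alpha$. It also does not scale to many sources. The underlying question is still open: \emph{Which freshness guarantees can a preemptive channel give, and which rule gives them?}

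Our answer is simplest for delay tails that are no lighter than exponential. Let $c$ be the cost of one transmission divided by the budget, and let $\hat F$ be the least concave majorant of the delay distribution function. Then, up to constant factors,
\begin{equation}\label{eq:head}
\text{minimum VaR at level }\alpha\ \asymp\ \int_{c(1-\alpha)}^{c}\frac{dt}{\hat F(t)}.
\end{equation}
When many sources share the server and the budget, each of them pays for the sharing only through its throughput and one blocking time. Its tail term is still \eqref{eq:head}, evaluated with the whole budget.

The paper makes four contributions (see Table~\ref{tab}).
\begin{itemize}
\item \textbf{Explicit Limits:} For an arbitrary delay distribution, we determine the minimum VaR and CVaR up to absolute constants. One rule, \textsc{Taper}, attains them at all levels (Theorem~\ref{thm:univ}). The result extends to Poisson arrivals (Theorem~\ref{thm:poisson}).
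\item \textbf{Sharp Tails and Hard Guarantees:} Under heavy-tailed delays, we find both optima up to a bounded additive term (Theorem~\ref{thm:sharp}). An integral test decides whether the AoI can be kept bounded (Corollary~\ref{cor:hard}).
\item \textbf{Value of Adaptive Timeouts:} At violation probability $\epsilon$, the worst-case loss of constant timeouts is a factor $\Theta(\ln(1/\epsilon)/\ln\ln(1/\epsilon))$ (Theorem~\ref{thm:static}).
\item \textbf{Many Sources:} We characterize the jointly achievable quantiles of heterogeneous sources (Theorem~\ref{thm:multi}). This gives an explicit admission test for individual deadlines and tolerances, with a slack that does not depend on the number of sources or on the tolerances (Corollary~\ref{cor:test}).
\end{itemize}

\section{Related Work}
\textbf{Preemption for Freshness.}
Constant timeouts are optimized for the mean AoI in \cite{arafa,akar} and, with several sources, in \cite{moltafet}. They are optimal for the mean peak AoI \cite{champati}. State-dependent rules are studied in slotted time in \cite{banerjee,liyan}. We use the continuous-time model and the tail objectives of \cite{li}, and inequality \eqref{eq:rate} below is a form of their delivery-rate bound \cite[Lemma~3]{li}. Our proofs use neither optimality equations nor discretization.

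\textbf{Tail Guarantees for Many Sources.}
Scheduling with approximation guarantees for the mean AoI goes back to Kadota \emph{et al.} \cite{kadota}. For tails, Srivastava \emph{et al.} \cite{sri} find the optimal exponent of the largest AoI over erasure channels. Scheduling under individual deadlines and violation tolerances is studied for slotted channels in \cite{hou,zhou}. Lin \emph{et al.} \cite{lin1,lin2} bound peak-AoI violation probabilities for particular deterministic and randomized schedulers. We know of no earlier formula that matches a converse uniformly in the number of sources and in their confidence levels.

\textbf{Restart Strategies.}
Luby, Sinclair, and Zuckerman \cite{luby} show that a constant cutoff minimizes the mean completion time of one task. Our scale $m$ and inequality \eqref{eq:luby} are their quantities with a restart cost added. Tail probabilities under restart are studied in \cite{alt,moorsel,eliazar}, where the ratio of cumulative hazard to cutoff governs the decay. The new element here is an average budget, which makes a restart cheaper as the event that triggers it becomes rarer. The same principle underlies feedback codes with an average power constraint \cite{gallager}. Our queueing step uses the standard combination of a busy period and a Chernoff bound \cite{chang}.

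\section{System Model}
We consider $N\ge1$ sources that share a bufferless server with instantaneous acknowledgments. We drop the source index when $N=1$.

\subsection{Channel Model}
\textbf{Service Delay.} An \emph{attempt} of source $i$ starts a freshly generated update. Its service time is an independent copy of $Y_i\in(0,\infty]$, whose distribution function and cumulative hazard are
\[
F_i(t)\triangleq\Pb(Y_i\le t),\qquad H_i(t)\triangleq-\ln\big(1-F_i(t)\big).
\]
We assume only that $\Pb(Y_i<\infty)>0$. Atoms, losses, and infinite means are allowed. An attempt with timeout $\theta$ is delivered if its service ends within $\theta$. Otherwise it is cancelled at service age $\theta$, and its progress is lost. The AoI $\Delta_i(t)$ is the time since the last delivered update of source $i$ was generated.

\textbf{Policies and Budget.} At time zero and after each attempt, a policy selects the start time, the source, and the timeout in $(0,\infty]$ of the next attempt, if any. The selection is a measurable function of past outcomes and an independent random seed. Attempts do not overlap and, almost surely, do not accumulate in finite time. An attempt of source $i$ costs $\kappa_i>0$, the budget per unit time is $\bar K_{\max}>0$, and $c_i\triangleq\kappa_i/\bar K_{\max}$. With $n_i(T)$ the number of attempts of source $i$ begun by time $T$, a policy is \emph{feasible} if
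\[
\limsup_{T\to\infty}\frac1T\sum_ic_i\,\E[n_i(T)]\le1 .
\]
Its \emph{delivery rate} $r_i$ is the limit inferior of the expected number of deliveries of source $i$ by time $T$, divided by $T$.

\textbf{Tail Metrics.} We write the confidence level as $\alpha=1-e^{-p}$ and define
\begin{align*}
\sigma_i(x)&\triangleq\limsup_{T\to\infty}\frac1T\int_0^T\Pb(\Delta_i(t)>x)\,dt,\\
\V_i(p)&\triangleq\inf\{x:\sigma_i(x)\le e^{-p}\},\\
\CV_i(p)&\triangleq\int_0^\infty\V_i(p+s)\,e^{-s}\,ds .
\end{align*}
These agree with the metrics of \cite{li} when the long-run AoI distribution exists. A superscript names the policy.

\subsection{Arrival Models}
Updates are generated at will, except in Section~\ref{sec:poisson}. There, attempts can start only at the epochs of an independent Poisson process of rate $\nu$. The controller observes these epochs causally and may accept or decline each of them. This differs from \cite{li} in that an idle server may also decline an arrival.

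\section{Tail-Optimal Preemption for One Source}
\subsection{Problem Formulation}
\begin{problem}[Tail Minimization at All Levels]
For $N=1$, determine the infima $\V^\star(p)$ and $\CV^\star(p)$ over feasible policies, and find one policy that approaches them for all $p\ge\ln2$.
\end{problem}
For a fixed $p$, these are Problems~2 and~3 of \cite{li}.

\textbf{Technical challenges.} The best timeout depends on the target level, and a policy can move its budget between delivery cycles. We handle both issues by measuring progress in accumulated hazard. After failures with timeouts $\theta_1,\dots,\theta_k$, a cycle is at \emph{level} $u=\sum_jH(\theta_j)$, which it reaches with probability $e^{-u}$. One more attempt gains $H(\theta)$ in level, takes time at most $\theta$, and adds $ce^{-u}$ to the expected cost of the cycle. This suggests a price per unit of level.

\begin{definition}[Age Profile]
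For $u\ge0$ and a cap $\tau\in(0,\infty]$, let
\[
\psi_\tau(u)\triangleq\inf_{0<\theta\le\tau}\frac{\theta+ce^{-u}}{H(\theta)},\qquad
\bar\psi(u)\triangleq\inf_{\theta>0}\frac{\theta+ce^{-u}}{F(\theta)},
\]
where $\theta$ is finite, $1/0=\infty$, and $1/\infty=0$. Put $m\triangleq\bar\psi(0)$ and $Q_\tau(p)\triangleq\int_0^p\psi_\tau(u)\,du$. The \emph{age profile} is
\[
R(p)\triangleq\inf_{\tau\ge m}\{\tau+Q_\tau(p)\}.
\]
\end{definition}

\subsection{\textsc{Taper}: One Rule for All Levels}
Algorithm~\ref{alg} always buys level at the lowest current price. Its timeouts can only shrink while the cap is fixed. The cap doubles from time to time, which matters when long attempts are very reliable. We denote this policy by $\pi^\circ$.

\begin{algorithm}[t]
\caption{\textsc{Taper}: One Delivery Cycle}
\label{alg}
Stay idle for time $2m$; set $u\leftarrow0$, $\tau\leftarrow m$, $y\leftarrow0$\;
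\Repeat{an update is delivered}{
$\theta\leftarrow$ smallest minimizer of $(\theta+ce^{-u})/H(\theta)$ on $(0,\tau]$\;
Start a fresh update with timeout $\theta$\;
$u\leftarrow u+H(\theta)$ and $y\leftarrow y+\theta$\;
\lIf{$y>2\tau$}{$\tau\leftarrow2\tau$ and $y\leftarrow0$}
}
\end{algorithm}

\begin{theorem}[Optimal Tails for Arbitrary Delays]\label{thm:univ}
The policy $\pi^\circ$ is feasible. For every $F$, every $c>0$, and every $p\ge\ln2$,
\[
\tfrac19R(p)\le\V^\star(p)\le\CV^\star(p)\le\CV^{\pi^\circ}(p)\le90R(p).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:univ}.
\end{proof}
The theorem compares quantile functions, so it covers all age penalties at once. Let $\Delta^\circ$ and $\Delta^\pi$ have the long-run AoI distributions of $\pi^\circ$ and of a feasible $\pi$. Integrating over $p$ gives $\E[g(\Delta^\circ/810)]\le2\,\E[g(\Delta^\pi)]$ for every nondecreasing $g\ge0$.

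\subsection{Heavy-Tailed Service Times: Explicit Solutions}
Let $t_{1/2}\triangleq\inf\{t:F(t)\ge1/2\}$. For $\chi\ge1$, we call $F$ \emph{$\chi$-heavy} if $H(t)\le\chi t/t_{1/2}$ for all finite $t\ge t_{1/2}$. Every law with $H(t)=O(t)$ is $\chi$-heavy for some $\chi$. Laws with a nonincreasing hazard rate are $1$-heavy. These include the exponential and Pareto~II laws, and the Weibull and gamma laws with shape at most one. Let $\hat F$ be the least concave majorant of $F$ on $[0,\infty)$, and define
\[
I(p)\triangleq\int_{ce^{-p}}^{c}\frac{dt}{\hat F(t)} .
\]

\begin{lemma}[Closed Form]\label{lem:closed}
For $p\ge\ln2$, we have $R(p)\le6I(p)$. If $F$ is $\chi$-heavy, then also $I(p)\le2\chi R(p)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}
Together with Theorem~\ref{thm:univ}, this proves \eqref{eq:head}. For tails heavier than exponential, the multiplicative gap closes.

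\begin{theorem}[Optimality up to an Additive Constant]\label{thm:sharp}
If $H(t)/t\to0$ as $t\to\infty$, there is $B=B(F,c)<\infty$ such that, for all $p\ge\ln2$,
\[
Q_\infty(p)-B\le\V^\star(p)\le\CV^{\pi^\circ}(p)\le Q_\infty(p)+B .
\]
\end{theorem}

\begin{corollary}[Hard Freshness Guarantees]\label{cor:hard}
Let $F$ be arbitrary. Some feasible policy has $\sigma(x)=0$ for a finite $x$ if and only if $Y$ is bounded or $\int_0^1dt/\hat F(t)<\infty$. In that case, almost surely, $\pi^\circ$ keeps the AoI at most $2m+20\sup_pR(p)<\infty$ at all times after its first delivery.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:sharp} for both statements.
\end{proof}

Three examples illustrate these results.
\begin{itemize}
\item \emph{Pareto~II.} Here $H(t)=a\ln(1+t/b)$ lies between $at/(b+t)$ and $at/b$. Hence $b/a\le\psi_\infty(u)\le(\sqrt b+\sqrt{ce^{-u}})^2/a$, and both optima equal $bp/a+O(1)$ for every shape $a>0$.
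\item \emph{Log-normal.} The maximum $\Lambda$ of $H(t)/t$ is attained, so $\psi_\infty(u)=1/\Lambda+O(e^{-u})$. Both optima equal $p/\Lambda+O(1)$.
\item \emph{Weibull with shape below one.} The integral test holds. The delay is heavy-tailed, yet any positive budget keeps the AoI bounded. The guarantee uses arbitrarily short timeouts, so it relies on instantaneous acknowledgments.
\end{itemize}

\begin{remark}[Unequal Action Costs]
In \cite{li}, sampling costs $\kappa_s$ and preemption costs $\kappa_p$. If both are positive, our lower bounds apply with the smaller cost and our upper bounds with the larger. Multiplying $c$ by $k\ge1$ multiplies $R$ by at most $k$ and adds at most $km\ln k$ to $Q_\infty$. Theorem~\ref{thm:univ} therefore loses at most the ratio of the costs, and Theorem~\ref{thm:sharp} and the test of Corollary~\ref{cor:hard} remain valid.
\end{remark}

\subsection{The Price of Constant Timeouts}
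A \emph{static} policy selects one timeout at time zero, possibly at random, and uses it in every attempt. Its waiting times are unrestricted.

\begin{theorem}[Worst-Case Loss of Static Policies]\label{thm:static}
There is an absolute constant $C_0$ such that the following hold for every $p\ge3$.
\begin{itemize}
\item[(a)] For every $F$ and $c$, some feasible static policy has $\CV(p)\le C_0\,(p/\ln p)\V^\star(p)$.
\item[(b)] For $c=1$ and $H(t)=t+\min\{pt,1/p\}$, every feasible static policy has $\V(p)\ge p/8$, whereas $\CV^\star(p)\le C_0\ln p$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:static}.
\end{proof}
The gain from state-dependent timeouts, about $15\%$ in the generate-at-will experiment of \cite{li}, is thus unbounded in general.

\subsection{Optimal Tails Under Random Arrivals}\label{sec:poisson}
\begin{theorem}[Poisson Arrivals]\label{thm:poisson}
Let $R_\nu$ be the age profile of the delay $Y+1/\nu$. Under Poisson arrivals, $\V^\star(p)$ and $\CV^\star(p)$ lie within absolute constant factors of $R_\nu(p)+p/\nu$ for all $p\ge\ln2$. One policy attains the upper bound at all levels.
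\end{theorem}
\begin{proof}
See Appendix~\ref{app:static}.
\end{proof}

\section{Tail Guarantees for Many Sources}
\subsection{Problem Formulation}
\begin{problem}[Joint Tail Guarantees]
Determine which quantile functions $(\V_1,\dots,\V_N)$ one feasible policy can achieve.
\end{problem}

\begin{remark}[Why Splitting the Server Fails]
A source with a fixed $1/N$ share of the server recovers from failures $N$ times more slowly, which multiplies its tail term by $N$. To avoid this loss, a late source must be able to take over the server. Its takeover makes other sources late, and the scheduler must prevent a cascade at every confidence level.
\end{remark}

We compute $m_i$, $\bar\psi_i$, $R_i$, and $I_i$ from $(F_i,c_i)$, that is, as if source $i$ owned the server and the whole budget. Let $\mathcal R$ be the set of positive vectors that are dominated by the delivery rates of some feasible policy. Let $y_i\triangleq\inf\{t:F_i(t)=\Pb(Y_i<\infty)\}\le\infty$ be the longest useful timeout. The \emph{blocking scale} is
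\[
\bar\theta\triangleq\max_i\min\{m_i,y_i\}.
\]

\subsection{Age Tails Do Not Add}
\begin{theorem}[Jointly Achievable Age Quantiles]\label{thm:multi}
Recall that $\alpha=1-e^{-p}$.
\begin{itemize}
\item[(a)] Every feasible policy with delivery rates $r$ satisfies, for all $i$ and $p\ge\ln2$,
\[
\V_i(p)\ge\max\{\alpha/r_i,\ R_i(p)/9\}.
\]
If $F_i$ is $\chi$-heavy, the second term is at least $I_i(p)/(18\chi)$.
\item[(b)] For every $r\in\mathcal R$ and $\delta\in(0,1]$, one feasible policy satisfies, for all $i$ and $p\ge\ln2$,
\[
\V_i(p)\le(1+\delta)\frac{\alpha}{r_i}+C_\delta\big(I_i(p)+\bar\theta\big),
\]
where $C_\delta=O(\delta^{-8})$ depends only on $\delta$.
\item[(c)] A positive vector $r$ lies in $\mathcal R$ if $\sum_im_ir_i\le1$, and only if $\sum_im_ir_i\le8$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:multi}.
\end{proof}
For $\chi$-heavy delays, the theorem compares our scheduler with an arbitrary feasible $\pi$. Run with the delivery rates of $\pi$, it achieves
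\[
\V_i(p)\le(1+\delta)\V_i^\pi(p)+C_\delta\big(18\chi\V_i^\star(p)+\bar\theta\big),
\]
where $\V_i^\star$ is the optimum of source $i$ alone. In large networks the first term dominates. Suppose that the pairs $(F_i,c_i)$ come from a fixed finite set and $r_i=O(1/N)$. Since $I_i(p)\le m_ip$, parts (a) and (b) agree within a factor $1+\delta+o(1)$ at every violation probability $e^{-o(N)}\le1/2$.

\begin{corollary}[Admission Test]\label{cor:test}
Let every $F_i$ be $\chi$-heavy, and let source $i$ require $\sigma_i(x_i)\le\epsilon_i$, with $x_i\ge\bar\theta$ and $0<\epsilon_i\le1/2$. Put
\[
\Gamma\triangleq\max\Big\{\sum_i\frac{m_i}{x_i},\ \max_i\frac1{x_i}\int_{c_i\epsilon_i}^{c_i}\frac{dt}{\hat F_i(t)}\Big\}.
\]
If $\Gamma>18\chi$, no feasible policy meets the requirements. If $\Gamma\le1$, a feasible policy meets them with all deadlines multiplied by one absolute constant.
\end{corollary}
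\begin{proof}
If the requirements are met, part (a) gives $r_i\ge1/(2x_i)$ and $I_i(\ln(1/\epsilon_i))\le18\chi x_i$. Part (c) then gives $\sum_im_i/x_i\le16$. If $\Gamma\le1$, apply parts (c) and (b) with $r_i=1/x_i$ and $\delta=1$.
\end{proof}

In the two standard models, $\bar\theta\le m_i\le4I_i(p)$, so the blocking term and the condition $x_i\ge\bar\theta$ can be dropped. In the first, all sources have the same delay law and cost. The second is the unit-delay erasure channel with heterogeneous success probabilities $q_i$. There, $c_i=1$ makes the budget vacuous and gives $m_i=2/q_i$ and $I_i(p)=p/q_i$.

\begin{remark}[Limits of the Statement]
The term $\bar\theta$ is needed in general. Take two erasure channels with success probability $1/2$, $c_i=1$, and delays $1$ and $L\gg1$. If source~2 has median AoI $O(L)$, its deliveries occupy a constant fraction of time. The AoI of source~1 then exceeds $L/2$ for a constant fraction of time.

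For light tails, $I_i$ cannot be replaced by $R_i$ in part (b). Let $c_i=1$ and $Y_i=\min\{\mathrm{Exp}(1),N\}$. Then $\sup_pR_i(p)=O(N)$, $\bar\theta=O(1)$, and rates of order $1/N$ are feasible. However, with probability at least $e^{-x}$, no attempt within a window of length $x$ is delivered in less than $N$ time units. A hard deadline for all sources must therefore be at least $N^2$.
\end{remark}

\subsection{The Scheduler}\label{sec:sched}
Fix $r\in\mathcal R$ and put $\eta\triangleq\delta/100$. Let $A_i(\theta)\triangleq\E[\min\{Y_i,\theta\}]$. The scheduler starts from bounded timeouts that nearly sustain $r$.

\begin{lemma}[Base Timeouts]\label{lem:plan}
There are random timeouts $\Theta_i\le\min\{m_i/\eta^2,y_i\}$ for which $f_i\triangleq\E[F_i(\Theta_i)]$ and $a_i\triangleq\E[A_i(\Theta_i)]/f_i$ satisfy $a_i\le2m_i/\eta$ and
\[
\sum_ir_ia_i\le1+6\eta,\qquad\sum_ir_ic_i/f_i\le1+6\eta .
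\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:multi}.
\end{proof}

\textbf{Jobs.} Source $i$ releases a job every $P_i\triangleq1/((1-40\eta)r_i)$ time units, with an independent uniform phase. A job is \emph{pending} until an attempt made for it is delivered.

\textbf{Stages.} Define the indices $\mu_{i,0}\triangleq m_i/\eta^2$ and $\mu_{i,k}\triangleq\eta^km_i$ for $k\ge1$, and the levels
\[
u_{i,k}\triangleq\inf\{u\ge0:\bar\psi_i(u)\le\mu_{i,k}\}\in[0,\infty].
\]
A job moves through stages $k=0,1,\dots$ by the clock, whether or not it is being served. Stage $k$ lasts $\eta^{-4}\mu_{i,k}(u_{i,k+1}+1)$, which may be infinite. Stage $0$ lasts an additional $\eta^{-3}\bar\theta$. Attempts begun in stage $0$ use independent copies of $\Theta_i$. Attempts begun in stage $k\ge1$ use a timeout that attains $\bar\psi_i(u_{i,k})$.

\textbf{Priority.} Whenever the server is free, it starts an attempt for a pending job of smallest current index. The attempt runs until its delivery or its timeout.

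Priority thus depends on how quickly a job can finish, and lateness matters only by unlocking faster and costlier timeouts. Apart from one blocking attempt, a job waits only for work that is at least as fast as its own. This preserves its tail. The analysis charges every stage as if it always occurred, and the indices decrease geometrically, so escalation cannot overload the server.

\section{Conclusion}
The optimal age tail of a preemptive channel is governed by the price of one unit of hazard, and this price falls as failures accumulate. Integrating it gives the minimum VaR and CVaR up to constant factors for every delay distribution, and up to a bounded additive term for heavy tails. Sources with exponential or heavier delay tails can share the server and the budget while each keeps its own tail term.

We have not optimized the constants, and $C_\delta$ is too large to serve as a design value. The multi-source problem remains open for light-tailed delays and for random arrivals.

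\appendices

\section{Basic Properties and Proof of Lemma~\ref{lem:closed}}\label{app:basic}
\noindent\textit{I. Basic Properties}

Put $\bar Q(p)\triangleq\int_0^p\bar\psi(u)\,du$. From $F=1-e^{-H}$ we have
\begin{equation}\label{eq:FH}
F\le H\le\frac{F}{1-F},\qquad\frac1F\le1+\frac1H .
\end{equation}
The ratios defining $\bar\psi$ and $\psi_\tau$ are lower semicontinuous in $\theta$ and diverge as $\theta\downarrow0$. Hence smallest minimizers exist for $\bar\psi$, and for $\psi_\tau$ when $\tau<\infty$ and $F(\tau)>0$.

Each of these functions $\psi$ is nonincreasing and satisfies $\psi(u+s)\ge e^{-s}\psi(u)$. It is therefore continuous, and
\begin{equation}\label{eq:half}
\psi_\tau(0)\le2Q_\tau(\ln2),\qquad m\le2\bar Q(\ln2).
\end{equation}
A minimizer for $\bar\psi(u)$ is at most $\bar\psi(u)\le m$. Thus $\psi_\tau\le\bar\psi\le m$ for $\tau\ge m$. It follows that these $Q_\tau$, as well as $\bar Q$ and $R$, are $m$-Lipschitz, and that $m\le R\le m+\bar Q$. By \eqref{eq:FH},
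\begin{equation}\label{eq:m}
c\le m\le\tau+c+\psi_\tau(0)\qquad\text{for all }\tau>0.
\end{equation}
Finally, for every finite $\theta$,
\begin{equation}\label{eq:luby}
mF(\theta)\le4\big(A(\theta)+c\big).
\end{equation}
Indeed, if $\theta<t_{1/2}$, then $A(\theta)\ge\theta/2$ and $mF(\theta)\le\theta+c$. Otherwise $A(\theta)\ge t_{1/2}/2$ and $m\le2(t_{1/2}+c)$.

\medskip\noindent\textit{II. Closed Form}

Let $\varphi(t)\triangleq\inf_\theta(\theta+t)/F(\theta)$. The affine function $\theta\mapsto(\theta+t)/\varphi(t)$ majorizes $F$, so $\hat F(t)\le2t/\varphi(t)$. Since $\hat F$ is concave and nondecreasing, $F(\theta)\le\hat F(t)(\theta+t)/t$, so $\varphi(t)\ge t/\hat F(t)$. The substitution $t=ce^{-u}$ gives
\begin{equation}\label{eq:IQ}
I(p)\le\bar Q(p)\le2I(p).
\end{equation}
With \eqref{eq:half}, this yields $R\le3\bar Q\le6I$ for $p\ge\ln2$.

Now let $F$ be $\chi$-heavy and put $s=ce^{-u}$. If $\theta<t_{1/2}$, then $H(\theta)\le2F(\theta)$, so $\bar\psi(u)\le2(\theta+s)/H(\theta)$. If $\theta\ge t_{1/2}$, then $\bar\psi(u)\le2(t_{1/2}+s)\le2\chi\theta/H(\theta)+2s$. Hence $\bar\psi(u)\le2\chi\psi_\infty(u)+2ce^{-u}$. Integrating gives $I\le\bar Q\le2\chi(Q_\infty+c)\le2\chi R$. \qed

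\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}
For a list of timeouts $\theta_1,\theta_2,\dots$ of the single source, write $H_k=H(\theta_k)$, $F_k=F(\theta_k)$, and $u_k=\sum_{j\le k}H_j$, with $u_0=0$.

\medskip\noindent\textit{I. Lower Bound}

Let a feasible policy satisfy $\sigma(x)\le e^{-p}\le1/2$. This requires $F(x)>0$. Between two deliveries, the AoI spends at most $x$ time units in $[0,x]$. Hence
\begin{equation}\label{eq:rate}
1-\sigma(x)\le rx .
\end{equation}
Since $r\le1/c$, we get $c\le2x$. We next show that
\begin{equation}\label{eq:window}
Q_x(p)\le2x .
\end{equation}
This is trivial if $H(x)=\infty$, so let $H(x)<\infty$. The basic inequality is that, for $\theta\le\tau$ with $H(\theta)<\infty$,
\begin{equation}\label{eq:step}
Q_\tau(u+H(\theta))-Q_\tau(u)\le H(\theta)\psi_\tau(u)\le\theta+ce^{-u}.
\end{equation}

Fix $t>0$. Condition on the seed and on the outcomes of all attempts begun before $t$. The attempts that the policy would begin in $[t,t+x)$, if all of them failed, now form a deterministic list. Truncate their timeouts at time $t+x$, so that $\sum_k\theta_k\le x$, and put $U_t=\sum_kH_k$. Attempt $k$ of the list is made with probability $e^{-u_{k-1}}$. With probability $e^{-U_t}$ none is delivered by $t+x$, and then $\Delta(t+x)>x$. Let $\bar n_t$ be the expected number of attempts begun in the window. Summing \eqref{eq:step} and taking expectations gives
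\[
\E[Q_x(U_t)]\le x+c\bar n_t,\qquad\E[e^{-U_t}]\le\Pb(\Delta(t+x)>x).
\]
The function $q(s)=Q_x(\ln(1/s))$ has derivative $-\inf_{\theta\le x}(\theta/s+c)/H(\theta)$, so it is convex and nonincreasing. Jensen's inequality, with $t$ uniform on $(0,T]$, yields
\[
q\Big(\frac1T\int_0^T\Pb(\Delta(t+x)>x)\,dt\Big)\le x+\frac{cx\,\E[n(T+x)]}{T}.
\]
Letting $T\to\infty$ proves \eqref{eq:window}.

By \eqref{eq:half}, \eqref{eq:m}, and \eqref{eq:window}, $m\le x+2x+4x$. Taking $\tau=\max\{m,x\}$ gives $R(p)\le7x+2x=9x$.

\medskip\noindent\textit{II. Feasibility of \textsc{Taper}}

Let $\theta_k$ be the timeouts of Algorithm~\ref{alg}, and let $z_k$ be the minimum attained by $\theta_k$. Then $z_1\le m$. The cap never decreases, so $\theta_k$ is a candidate at step $k+1$. Therefore
\[
z_{k+1}\le z_k-ce^{-u_{k-1}}F_k/H_k .
\]
If $H_k=\infty$, the list ends and we put $z_{k+1}=0$. By \eqref{eq:FH}, $1\le F_k/H_k+F_k$, so
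\[
ce^{-u_{k-1}}\le(z_k-z_{k+1})+c\,(e^{-u_{k-1}}-e^{-u_k}).
\]
Summing shows that $c$ times the expected number of attempts in a cycle is at most $m+c\le2m$. In particular, the levels tend to infinity and every cycle has finitely many attempts. Each cycle lasts at least $2m$, so $\pi^\circ$ is feasible.

\medskip\noindent\textit{III. Time to Reach a Level}

Let $t(p)$ be the sum of the $\theta_k$ with $u_{k-1}\le p$. The busy time $D$ of a cycle satisfies $\Pb(D>t(p))\le e^{-p}$.

Call a maximal run of attempts with the same cap $\tau$ an \emph{epoch}. Its timeouts sum to at most $3\tau$. Suppose that attempts $k-1$ and $k$ lie in one epoch. Then $H(\tau)<\infty$, since otherwise the first attempt of the epoch ends the list. Adding their two optimality inequalities gives
\[
(e^{-u_{k-2}}-e^{-u_{k-1}})\big(1/H_{k-1}-1/H_k\big)\le0,
\]
so $H_k\le H_{k-1}$. Consequently
\begin{equation}\label{eq:epoch}
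\begin{split}
\theta_k&\le H_k\psi_\tau(u_{k-1})\le H_{k-1}\psi_\tau(u_{k-1})\\
&\le Q_\tau(u_{k-1})-Q_\tau(u_{k-2}).
\end{split}
\end{equation}
An epoch therefore contributes at most its first timeout plus $Q_\tau(p)$ to $t(p)$.

Let $\tau^*$ be the smallest cap of the form $2^jm$ with $Q_{\tau^*}(p)\le\tau^*$. For any $\tau\ge m$, every cap that is at least $\tau+Q_\tau(p)$ has this property, so $\tau^*\le2R(p)$. The epoch with cap $\tau^*$ contributes at most $2\tau^*$. It thus cannot close on an attempt with $u_{k-1}\le p$, and later epochs contribute nothing. Earlier epochs contribute at most $3\tau^*$ in total. Hence
\begin{equation}\label{eq:tp}
t(p)\le10R(p)\qquad\text{for all }p\ge0.
\end{equation}

\medskip\noindent\textit{IV. From Cycles to Time Averages}

Consider any policy with i.i.d.\ cycles that consist of a fixed idle time $w>0$ and a busy time $D$ of finite mean. Let $W$ be the service time of the update delivered in the previous cycle. At most $T/w+1$ cycles begin by time $T$, so
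\begin{equation}\label{eq:cycle}
\sigma(x)\le\E[(W+w+D-x)^+]/w .
\end{equation}
Moreover, if $G$ is $L$-Lipschitz and $\Pb(D>G(p))\le e^{-p}$ for all $p$, then
\begin{equation}\label{eq:lip}
\E[(D-G(p))^+]\le Le^{-p}.
\end{equation}
For $\pi^\circ$, take $w=2m$, $G=10R$, and $L=10m$, and bound $W$ by the previous busy time. This gives $\sigma(2m+20R(p))\le10e^{-p}$. Thus $\V^{\pi^\circ}(p)\le2m+20R(p+\ln10)$, and
\[
\CV^{\pi^\circ}(p)\le20R(p)+(22+20\ln10)m\le90R(p).\qed
\]

\section{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:hard}}\label{app:sharp}
Write $Q=Q_\infty$. In Parts I and II we assume $H(t)=o(t)$.

\medskip\noindent\textit{I. Upper Bound}

The infimum defining $\psi_\infty(u)$ is now attained. Let $\theta^*$ be its smallest minimizer at $u=0$. By the exchange argument before \eqref{eq:epoch}, a minimizer $\theta$ at a level $u>0$ has $H(\theta)\le H(\theta^*)$. Then $\theta\le\theta^*$, since otherwise $\theta^*$ would be strictly better.

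Epochs with cap below $\theta^*$ last at most $6\theta^*$ in total. After them the cap is inactive, and \eqref{eq:epoch} holds with $\tau=\infty$ for all consecutive attempts. Hence $t(p)\le7\theta^*+Q(p)$ and $W\le\theta^*$. By \eqref{eq:cycle} and \eqref{eq:lip}, $\sigma(2m+8\theta^*+Q(p))\le e^{-p}$. Therefore $\CV^{\pi^\circ}(p)\le Q(p)+8\theta^*+3m$.

\medskip\noindent\textit{II. Lower Bound}

There is a finite $h\ge0$ such that
\begin{equation}\label{eq:h}
mH(\theta)\le\theta/2+hF(\theta)\qquad\text{for all }\theta>0.
\end{equation}
This follows from $H(t)=o(t)$ for large $\theta$, and from \eqref{eq:FH} on bounded intervals.

Let a feasible policy satisfy $\sigma(x)\le e^{-p}\le1/2$. Its cycles begin at time zero and at the deliveries. Given the seed and the history at the start of a cycle, the attempts planned up to the next delivery are deterministic. Let $U(y)$ be their total hazard in the first $y$ time units, so that the cycle length exceeds $y$ with probability $e^{-U(y)}$. Put
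\[
\ell=\int_0^xe^{-U(y)}dy,\qquad v=\int_x^{2x}e^{-U(y)}dy,
\]
and let $\bar n$ be the conditional expected number of attempts that the cycle begins in its first $2x$ time units.

The AoI is at least the time since the cycle began. Summing over the cycles that begin by time $T$ therefore gives
\begin{gather*}
\E\textstyle\sum\ell\ge(\tfrac12-o(1))T,\qquad\E\sum e^pv\le(1+o(1))T,\\
\E\textstyle\sum c\bar n\le(1+o(1))T .
\end{gather*}
Hence some cycle history satisfies $c\bar n+e^pv\le5\ell$. Fix it, and put $y=x+\ell/4\le2x$ and $s=\ln20<3$. From $e^{-U(y)}\ell/4\le v\le5\ell e^{-p}$ we get $U(y)+s\ge p$.

Cut the planned schedule on $[0,y]$ into attempts and idle gaps, truncating at $y$. Segment $k$ has length $g_k$. For an attempt, put $H_k=H(g_k)$, $F_k=F(g_k)$, and $\gamma_k=c$. For a gap, put $H_k=F_k=\gamma_k=0$. By \eqref{eq:step},
\[
d_k\triangleq g_k+\gamma_ke^{-u_{k-1}-s}-\big[Q(u_k+s)-Q(u_{k-1}+s)\big]\ge0 .
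\]
Since $Q$ is $m$-Lipschitz, $g_k\le d_k+mH_k$. Then \eqref{eq:h} gives $g_k\le2d_k+2hF_k$. Using $\sum_kF_ke^{-u_{k-1}}\le1$, we obtain
\begin{align*}
\frac\ell2&\le\frac12\sum_kg_ke^{-u_{k-1}}\le h+\sum_kd_k\\
&\le h+y+\frac{c\bar n}{20}-Q(p)+Q(s)\\
&\le h+x+\frac\ell2-Q(p)+3m .
\end{align*}
Thus $x\ge Q(p)-h-3m$. \qed

\medskip\noindent\textit{III. Hard Guarantees}

Suppose that $\sigma(x)=0$ and $Y$ is unbounded. By \eqref{eq:window}, $Q_x(p)\le2x$ for all $p$. By \eqref{eq:FH}, $\psi_x\ge(1-F(x))\bar\psi$, and $F(x)<1$. So $\bar Q$ is bounded, and the integral converges by \eqref{eq:IQ}.

Conversely, $R$ is bounded if the integral converges, by Lemma~\ref{lem:closed}. It is also bounded if $Y$ is, because then $Q_\tau=0$ for large $\tau$. In both cases \eqref{eq:tp} gives $W,D\le10\sup_pR(p)$, and the AoI in a cycle is at most $W+2m+D$. \qed

\section{Proofs of Theorems~\ref{thm:static} and~\ref{thm:poisson}}\label{app:static}
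\noindent\textit{I. A Good Static Policy}

Choose $\tau\ge m$ with $\tau+Q_\tau(p)\le2R(p)$, and let $\theta$ attain $\psi_\tau(\ln p)$. Since $\psi_\tau$ is nonincreasing,
\[
z\triangleq\frac{p\theta+c}{H(\theta)}=p\,\psi_\tau(\ln p)\le\frac{p\,Q_\tau(p)}{\ln p}.
\]
After each delivery, idle for $w=c+z$ and then use timeout $\theta$ until the next delivery. This is feasible, because $w\ge c/F(\theta)$ by \eqref{eq:FH}. Apply \eqref{eq:cycle} and \eqref{eq:lip} with $G(u)=\theta+u\theta/H(\theta)$, whose slope is at most $z$, and with $W\le\theta$. We get $\V(u)\le w+\theta+G(u)$ for all $u$. Hence $\CV(p)\le3\tau+3z\le6R(p)\,p/\ln p$, and Theorem~\ref{thm:univ} proves part (a).

\medskip\noindent\textit{II. A Hard Distribution}

For the law in part (b), $m\le2/F(1)<4$. The timeouts $1$ and $p^{-2}$ give $\psi_4(u)\le\min\{2,\,1/p+pe^{-u}\}$. Thus $R(p)\le2\ln p+6$, which bounds $\CV^\star(p)$.

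Consider a feasible static policy whose timeout is at least $1/p$ with probability $\beta$, and let $x\le p/8$. On that event, each list in Part~I of Appendix~\ref{app:univ} has at most $px+1$ attempts, so $U_t\le2x+1$. Hence $\sigma(x)\ge\beta e^{-2x-1}$. Off that event, each attempt is delivered with probability at most $2/p$. Attempts have rate at most one, so the argument for \eqref{eq:rate} gives $\sigma(x)\ge1-\beta-2x/p$. Together,
\[
\sigma(x)\ge\min\{\tfrac12e^{-p/4-1},\ \tfrac14\}>e^{-p}\qquad(p\ge3).\qed
\]

\medskip\noindent\textit{III. Poisson Arrivals}

Let $m_\nu$ and $Q^\nu_\tau$ refer to the delay $Y+1/\nu$, and note that $m_\nu\ge1/\nu$.

For the lower bound, let $\sigma(x)\le e^{-p}$. A window of length $x$ has no arrival with probability $e^{-\nu x}$, so $p/\nu\le x$ and $1/\nu\le2x$. Include the arrival process in the seed and repeat Part~I of Appendix~\ref{app:univ}. Timeout $\theta$ for $Y$ has the same hazard as timeout $\theta+1/\nu$ for $Y+1/\nu$. The list has no more attempts than the window has arrivals, so $\E\sum_k(\theta_k+1/\nu)\le2x$. This gives $Q^\nu_{3x}(p)\le3x$. Then $m_\nu\le3x+2x+6x$ and $R_\nu(p)\le14x$.

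For the upper bound, let $\theta_k>1/\nu$ be the timeouts of \textsc{Taper} for $Y+1/\nu$. Idle for $2m_\nu$. Then, for $k=1,2,\dots$, wait for the next arrival and serve it with timeout $\theta_k-1/\nu$. The success probabilities are those of \textsc{Taper}, so the policy is feasible. Let $K\le\nu t(p)$ be the number of attempts with $u_{k-1}\le p$. By Chernoff's bound with exponent $\nu/2$, their $K$ waiting times sum to more than $2(K+p)/\nu$ with probability at most $2^Ke^{-K-p}\le e^{-p}$. With \eqref{eq:tp},
\[
\Pb\big(D>20R_\nu(p)+2p/\nu\big)\le2e^{-p}.
\]
The threshold is $22m_\nu$-Lipschitz in $p$. Now \eqref{eq:cycle} and \eqref{eq:lip} give $\CV(p)=O(R_\nu(p)+p/\nu)$. \qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}
\noindent\textit{I. Parts (a) and (c)}

Include the service times of all other sources in the seed. The attempts of source $i$ then form a feasible single-source policy. Part (a) follows from \eqref{eq:rate}, Theorem~\ref{thm:univ}, and Lemma~\ref{lem:closed}.

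Let $\theta_i^0$ attain $m_i$. Suppose that $\sum_im_ir_i\le1$. Repeatedly draw source $i$ with probability proportional to $r_i/F_i(\theta_i^0)$, and give it one attempt with timeout $\theta_i^0$ in a slot of length $\theta_i^0+c_i$. This policy is feasible and has delivery rates $r_i/\sum_jm_jr_j\ge r_i$.

Conversely, let a feasible policy witness $r\in\mathcal R$, and let $\eta>0$. Truncate its attempts at time $T$. Let $\omega_i(\cdot)$ be the expected number of attempts of source $i$ whose truncated timeout lies in a given set, divided by $T$. Each timeout is chosen before its service time is drawn. Hence, for large $T$,
\begin{equation}\label{eq:occ}
\begin{gathered}
\sum_i\int A_i\,d\omega_i\le1,\qquad\sum_i\int c_i\,d\omega_i\le1+\eta,\\
\int F_i\,d\omega_i\ge(1-\eta)r_i .
\end{gathered}
\end{equation}
Applying \eqref{eq:luby} and letting $\eta\downarrow0$ gives $\sum_im_ir_i\le8$.

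\medskip\noindent\textit{II. Proof of Lemma~\ref{lem:plan}}

From now on $\eta=\delta/100$. We modify $\omega_i$ in three steps, none of which changes $\int F_i\,d\omega_i$.
\begin{enumerate}
\item Move the mass at each $\theta$ with $m_iF_i(\theta)<\eta(A_i(\theta)+c_i)$ to $\theta_i^0$, scaled by $F_i(\theta)/F_i(\theta_i^0)$. Each unit of old mass then uses time plus cost at most $m_iF_i(\theta)$. This adds at most $\eta(2+\eta)$ to each of the two sums in \eqref{eq:occ}.
\item Put $\theta'=m_i/\eta^2$. Any remaining $\theta>\theta'$ satisfies
\[
F_i(\theta)-F_i(\theta')\le1-F_i(\theta')\le A_i(\theta)/\theta'\le\eta F_i(\theta).
\]
Move its mass to $\theta'$, scaled by $F_i(\theta)/F_i(\theta')\le1/(1-\eta)$.
\item Lower every timeout above $y_i$ to $y_i$.
\end{enumerate}
Every timeout now satisfies $A_i\le2m_iF_i/\eta$. Let $\Theta_i$ follow the normalized measure. Both sums in the lemma are at most
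\[
\frac1{1-\eta}\Big(\frac{1+\eta}{1-\eta}+\eta(2+\eta)\Big)\le1+6\eta .\qed
\]

\medskip\noindent\textit{III. The Work of a Stage}

Give each stage of each job its own independent sequence of timeouts and service times. Its \emph{work} $X$ is the total duration of these attempts up to the first success. The server spends at most $X$ on the stage, and $X$ is defined even if the job finishes earlier.

Stage $k$ of source $i$ has timeouts and mean work at most $\mu_{i,k}$. For $k=0$ this is Lemma~\ref{lem:plan}. For $k\ge1$ it holds because the timeout $\theta$ satisfies
\begin{equation}\label{eq:stage}
(\theta+c_ie^{-u_{i,k}})/F_i(\theta)=\mu_{i,k}.
\end{equation}
This timeout is also at most $y_i$, so all timeouts are at most $\eta^{-2}\bar\theta$. The stages of one job have total mean work at most $a_i+2\eta m_i$. Lemma~\ref{lem:plan} and part (c) give
\begin{equation}\label{eq:load}
\sum_i\frac{a_i+2\eta m_i}{P_i}\le(1-40\eta)(1+22\eta)\le1-16\eta .
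\end{equation}

We claim that, if $\lambda>0$ and $\lambda\mu_{i,k}\le\eta$, then
\begin{equation}\label{eq:mgf}
\ln\E[e^{\lambda X}]\le(1+3\eta)\lambda\E[X].
\end{equation}
Let one attempt have duration $\xi$ and success probability $f$, so that $\E[X]=\E[\xi]/f$. Split $\E[e^{\lambda\xi}-1]\le\lambda e^\eta\E[\xi]$ into its parts $z_s$ on success and $z_f$ on failure. Summing over the number of failures gives
\[
\E[e^{\lambda X}]=\frac{f+z_s}{f-z_f}\le\frac1{1-(z_s+z_f)/f}\le\frac1{1-\lambda e^\eta\E[X]}.
\]
This implies \eqref{eq:mgf}, since $\lambda\E[X]\le\eta\le1/100$.

\medskip\noindent\textit{IV. Urgent Work in an Interval}

Fix a source $i$ and condition on its phase. Fix $\mu>0$, put $\lambda=\eta/(2\mu)$, and call a stage \emph{urgent} if its index is at most $\mu$. For a deterministic interval $J$, let $Z(J)$ be the total work of the urgent stages scheduled to open in $J$. Here we extend all releases periodically to negative times, which only increases $Z(J)$.

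Let $M_j$ be the total mean work of these stages for source $j$. It is a function of the phase of $j$, and we write $\bar M_j$ for its average over that phase. Each stage number opens $\lfloor|J|/P_j\rfloor$ times or once more, with average $|J|/P_j$. The urgent indices of one source sum to at most $2\mu$. So $M_j$ ranges over an interval of length at most $2\mu$ in $[0,\infty)$, and $\sum_j\bar M_j\le(1-16\eta)|J|$ by \eqref{eq:load}.

Put $\lambda'=(1+3\eta)\lambda$, so that $2\mu\lambda'\le2\eta$. For $j\ne i$, the inequality $e^y\le1+(1+2\eta)y$ on $[0,2\eta]$ gives $\ln\E[e^{\lambda'M_j}]\le(1+2\eta)\lambda'\bar M_j$. For source $i$, we have $\lambda'M_i\le\lambda'\bar M_i+2\eta$. By \eqref{eq:mgf} and independence,
\[
\ln\E[e^{\lambda Z(J)}]\le2\eta+(1-10\eta)\lambda|J| .
\]

Fix $t$ and $p>0$, and put $d=\eta^{-4}\mu(p+1)$. Let $\mathcal E$ be the event that $Z([b,t])\ge(1-\eta)(t-b)$ for some $b\le t-d$. On $\mathcal E$, we have $Z([t-s-\mu,t])\ge(1-\eta)s$ for some $s\in\{d,d+\mu,d+2\mu,\dots\}$. Chernoff's bound gives
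\begin{equation}\label{eq:chernoff}
\Pb(\mathcal E)\le\sum_se^{2\eta+\lambda\mu-9\eta\lambda s}\le\eta^{-2}e^{-4\eta^2d/\mu}\le e^{-p}.
\end{equation}

\medskip\noindent\textit{V. Response Time}

Tag a job of source $i$, take its release as time zero, and write $\mu_k=\mu_{i,k}$ and $u_k=u_{i,k}$. We have $u_0=0$, and $u_k\ge k\ln(1/\eta)$ because $\bar\psi_i(u)\ge e^{-u}m_i$. For $p>0$, put
\[
T_i(p)\triangleq\eta^{-3}\bar\theta+\eta^{-4}\sum_{k:\,u_k<p}\mu_k\big(\min\{u_{k+1},p\}+1\big).
\]
Stage $k\ge1$ opens at time $T_i(u_k)$. We claim that, given the phase of source $i$,
\begin{equation}\label{eq:resp}
\Pb\big(\text{the job is pending at time }T_i(p)\big)\le e^{-p}.
\end{equation}

Choose $k$ with $u_k<p\le u_{k+1}$. Use Part~IV with $\mu=\mu_k$ and $t=T_i(p)$, and suppose that the job is pending at $t$. Let $b$ be the supremum of the times up to $t$ at which the server is idle or begins an attempt for a non-urgent stage. Let $\ell$ be the duration of that attempt, or zero in the idle case. The tagged job is pending and urgent throughout $[t-d,t]$, so $b\le t-d$.

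Indices only decrease, so no urgent stage that opened before $b$ belongs to a job still pending at $b$. During $(b+\ell,t]$ the server works only on urgent stages. Hence $Z([b,t])\ge t-b-\ell$. It remains to show that $\ell\le\eta(t-b)$ when $\ell>0$.
\begin{itemize}
\item If $b<0$, then $\ell\le\eta^{-2}\bar\theta\le\eta t\le\eta(t-b)$.
\item If $b\ge0$, the tagged job is in a stage $j<k$ at time $b$. By the priority rule, $\ell\le\mu_j\le\eta^{-3}\mu_{j+1}$. The job then spends at least $\eta^{-4}\mu_{j+1}$ in stage $j+1$ before $t$, so $\ell\le\eta(t-b)$.
\end{itemize}
Thus $\mathcal E$ occurs, and \eqref{eq:chernoff} proves \eqref{eq:resp}.

We must also check that the scheduler is well defined, since the stage lengths may have a finite sum. Let $\zeta$ be the first time at which some job has stayed pending through infinitely many stages. Each stage has finitely many attempts, so attempts do not accumulate before $\zeta$. The argument above bounds the probability that the job is pending at $T_i(p)$ and $T_i(p)<\zeta$. A job that attains $\zeta$ is in this event for every $p=u_k$, which has probability zero. There are countably many jobs, so $\zeta=\infty$ almost surely.

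\medskip\noindent\textit{VI. Budget and AoI}

By \eqref{eq:resp}, a job is pending when stage $k\ge1$ opens with probability at most $e^{-u_k}$. This event is independent of the sequence assigned to that stage. By \eqref{eq:stage}, $c_i$ times the expected number of attempts up to the first success in that sequence is at most $\mu_ke^{u_k}$. So $c_i$ times the expected number of attempts of a job is at most
\[
c_i/f_i+\sum_{k\ge1}\mu_k\le c_i/f_i+2\eta m_i .
\]
The computation in \eqref{eq:load} now shows that the scheduler is feasible.

Fix $p\ge\ln2$, put $p'=p+\ln(1/\eta)$, and let $t$ be large. The last release of source $i$ before $t-T_i(p')$ precedes that time by $\Xi P_i$, where $\Xi$ is uniform on $[0,1]$. Unless that job is pending at $t$, we have $\Delta_i(t)\le T_i(p')+\Xi P_i$. Since $\alpha\ge e^{-p}$, \eqref{eq:resp} gives
\begin{multline*}
\Pb\big(\Delta_i(t)>T_i(p')+(1+\eta)\alpha P_i\big)\\
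\le\big(1-(1+\eta)\alpha\big)^++\eta e^{-p}\le e^{-p}.
\end{multline*}
Moreover, $(1+\eta)P_i\le(1+\delta)/r_i$.

It remains to bound $T_i(p')$. For $u\in[u_j,u_{j+1})$,
\[
\sum_{k\ge j}\mu_k\le2\mu_j\le2\eta^{-3}\mu_{j+1}\le2\eta^{-3}\bar\psi_i(u).
\]
Integrating over $u\in[0,p']$ gives $\sum_k\mu_k\min\{u_{k+1},p'\}\le2\eta^{-3}\bar Q_i(p')$. Therefore
\[
T_i(p')\le\eta^{-3}\bar\theta+2\eta^{-6}m_i+2\eta^{-7}\big(\bar Q_i(p)+m_i\ln(1/\eta)\big).
\]
By \eqref{eq:half} and \eqref{eq:IQ}, $m_i\le2\bar Q_i(p)\le4I_i(p)$. Hence $T_i(p')=O(\delta^{-8})\,(I_i(p)+\bar\theta)$, which proves part (b). \qed

\end{document}
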